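# Clustering to minimize a sum of norms: ratio 3+ε for top norms and a constant ratio for all ordered norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $(f,\mathcal L_1)$-Clustering, a cluster costs the norm $f$ of its client–center distances, and we minimize the total cost of $k$ clusters. Herold, Kipouridis and Spoerhase obtained ratio $13.5+\varepsilon$ for top-$\ell$ norms and asked whether all ordered norms admit a constant ratio. They later obtained $O(\log n)$ for ordered norms. We give a $(3+\varepsilon)$-approximation for top-$\ell$ norms, and we answer their question with a $9.76$-approximation for all ordered norms. For arbitrary monotone symmetric norms, this improves the ratio from $O(\log^2 n)$ to $O(\log n)$.

## 1. Introduction

An instance consists of a set $P$ of $n$ clients, a set $F$ of facilities, a rational metric $d$ on $P\cup F$, an integer $k$, and a monotone symmetric norm $f$ on $\mathbb R^n$. Shorter vectors are padded with zeros. For a point $x$ and a set $S\subseteq P$, write
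$$f(x,S)=f\big((d(p,x))_{p\in S}\big).$$
The task is to partition $P$ into at most $k$ clusters $S_i$ with centers $x_i\in F$, minimizing $\sum_i f(x_i,S_i)$. We allow repeated centers, since merging clusters with the same center does not increase the cost.

An *ordered norm* is $f(v)=\sum_i w_iv_i^\downarrow$, where $w_1\ge\dots\ge w_n\ge0$ are rational, $w_1>0$, and $v^\downarrow$ is $v$ sorted in nonincreasing order. The *top-$\ell$ norm* has $\ell$ weights equal to 1 and the rest equal to 0. The cases $\ell=1$ and $\ell=n$ are Min-Sum of Radii and $k$-Median.

**Theorem.** For every fixed $\varepsilon>0$, $(f,\mathcal L_1)$-Clustering has deterministic polynomial-time algorithms with the following ratios.

- **(a)** $3+\varepsilon$ for top-$\ell$ norms.
- **(b)** $\gamma_0+\varepsilon$ for ordered norms, where $\gamma_0=\dfrac{5+4\sqrt2}{7}\cdot\dfrac{187}{36\ln(9/4)}<9.76$.
- **(c)** $20(1+\ln n)$ for monotone symmetric norms given by a value oracle.

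The table compares these with the best previous bounds I know of. An $O(k)$-approximation is also known for all three classes [2].

| Inner norm | Previous best | This paper |
|---|---|---|
| Top-$\ell$ | $13.5+\varepsilon$ [1, Theorem 1.1] | $3+\varepsilon$ |
| Ordered | $O(\log n)$ [2, Theorem 15] | $9.76$ |
| Monotone symmetric | $O(\log^2n)$ [2, Theorem 1] | $O(\log n)$ |

Part (a) also applies to Ball $k$-Median, which is equivalent to the top-$\ell$ problem [1]. It matches, for every $\ell$, the ratio of Buchem, Ettmayr, Rosado and Wiese [3] for $\ell=1$. That is still the best polynomial-time ratio for Min-Sum of Radii (see [4]). Part (b) answers an open question of [1]. A constant ratio for all symmetric norms remains open.

**Techniques and credit.** We use the dual ascent of Jain and Vazirani [5], and the guessing of large clusters and largest-first pruning of Charikar and Panigrahy [6]. Our "tariffs" are a form of the proxy costs of [8] and the layered balls of [2]. There are three new ingredients.

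1. *Splicing (Section 6).* Two conflicting layered balls may be incomparable, which causes the logarithmic loss in [2]. We keep the outer layers of one and continue inward along the other. Each client then pays for at most one ball.
2. *A local repair walk (Section 5).* For top norms we reach exactly the required number of paid balls, using two unpaid ones. This builds on continuity in the Lagrange multiplier [10], interpolation between independent sets [9], and the use of a few free facilities [11].
3. *Removal of surplus clusters (Section 3).* We prove an analogue, for ordered norms, of the Li–Svensson reduction from $k+O(1)$ centers to $k$ centers [7].

The knapsack rounding in Section 6.3 follows [7] and [1]. All proofs are self-contained. Until Section 7, $f$ is an ordered norm.

## 2. Tariffs, guesses and plans

Let $W(m)=w_1+\dots+w_m$ and $w_{n+1}=0$. The function $W$ is nondecreasing and subadditive. For numbers $z_p$, write $z(S)=\sum_{p\in S}z_p$. The triangle inequality gives
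$$f(x',S)\le f(x,S)+W(|S|)\,d(x,x').\tag{1}$$
Chebyshev's sum inequality gives $\frac{W(|S|)}{|S|}\sum_{p\in S}d(p,x)\le f(x,S)$ for $S\neq\emptyset$. By averaging, for any numbers $z_p$ there is a *representative* $p\in S$ with
$$|S|z_p+W(|S|)\,d(p,x)\le z(S)+f(x,S).\tag{2}$$

### Tariffs

For $s\in[0,w_1]$, put $a(s)=\sum_i(w_i-s)^+$. Then $W(m)\le a(s)+sm$, with equality for $s=w_{m+1}$. Note that $a(w_1)=0$.

A *tariff* is a step function $b:(0,\infty)\to[0,w_1]$ that equals $w_1$ for large arguments. Its *fee* and its *price function* are
$$\operatorname{fee}(b)=\int_0^\infty a(b(r))\,dr,\qquad \varphi_b(r)=\int_0^r b(s)\,ds.$$
For $v\ge0$, let $N_v(r)=|\{i:v_i\ge r\}|$. Since $f(v)=\int_0^\infty W(N_v(r))\,dr$, every tariff satisfies
$$f(v)\le \operatorname{fee}(b)+\sum_i\varphi_b(v_i).\tag{3}$$
Equality holds for the *exact tariff* of $v$, defined by $b(r)=w_{N_v(r)+1}$.

**Lemma 1.** In polynomial time one can list tariffs so that, for all $x\in F$ and $S\subseteq P$, some listed $b$ satisfies
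$$\operatorname{fee}(b)+\sum_{p\in S}\varphi_b(d(p,x))\le3f(x,S).$$

*Proof.* Let $v$ be the distance vector, sorted and padded to length $n$. If $v=0$, use $b\equiv w_1$. Otherwise let $u_i$ be $v_{2^{\lfloor\log_2i\rfloor}}$ rounded up into the set
$$\{v_1(4/5)^s:\ s=0,1,\dots,\lceil\log_{5/4}(2n)\rceil\}.$$
Then $v_i\le u_i\le\frac54v_{\lceil i/2\rceil}+\frac{v_1}{2n}$, so $f(u)\le\frac52f(v)+\frac12f(v)$. Hence the exact tariff of $u$ works.

The vector $u$ is determined by $v_1$ and a monotone sequence of $O(\log n)$ integers from a range of size $O(\log n)$. There are polynomially many possibilities. ∎

### Guesses

The case $\mathrm{OPT}=0$ is easy to recognize and solve, so assume $\mathrm{OPT}>0$. Fix a rational $\eta\in(0,1/13]$, put $\delta=\eta^2/180$, and let $h\ge1/\delta$ be a large integer depending only on $\eta$.

Let $(o_i,O_i)_{i=1}^k$ be an optimal solution, sorted by nonincreasing cluster cost. Empty clusters are allowed. We enumerate polynomially many possibilities for:

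- a number $\Delta\in[\mathrm{OPT}/h,\,2\,\mathrm{OPT}/h]$;
- the centers $o_1,\dots,o_h$;
- for each $i\le h$, a tariff from Lemma 1 for $(o_i,O_i)$, with price function $\varphi_i$.

We output the best feasible solution found, so the analysis may assume that the guesses are correct. Every cluster with $i>h$ costs at most $\mathrm{OPT}/h\le\Delta$.

Let $\Phi$ be the sum of the guessed fees. Put $\pi_p=\min_{i\le h}\varphi_i(d(p,o_i))$ and $G=O_1\cup\dots\cup O_h$. Then
$$\Phi+\pi(G)\le3\sum_{i\le h}f(o_i,O_i).\tag{4}$$
If $k\le h$, guessing all $k$ clusters in this way already gives ratio 3, by (3). So assume $k':=k-h\ge1$.

### Plans

A *plan* partitions $P$ into nonempty blocks of two kinds.

- An *open* block $(y,S)$ has a center $y\in F$ and costs $f(y,S)$.
- An *attached* block $S$ costs the smaller of $\min_{i\le h}f(o_i,S)$ and $\min_{p\in S}\big(|S|\pi_p+f(p,S)\big)$.

The cost of a plan is $\Phi$ plus the costs of its blocks. An attached singleton $\{p\}$ costs at most $\pi_p$.

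Every plan induces a clustering of no greater cost, whose centers are $o_1,\dots,o_h$ and the centers of the open blocks. To see this, send each attached block to the guessed center that defines its cost. For a block priced through $p\in S$, use $d(p',o_i)\le d(p',p)+d(p,o_i)$ for all $p'\in S$. Split off the terms $d(p',p)$, and the blocks priced directly, by the triangle inequality for $f$. Then apply (3) once at each $o_i$ to the remaining terms $d(p,o_i)$.

It therefore suffices to find a cheap plan with at most $k'$ open blocks. Sections 4–6 prove the following.

**Proposition 2.** Let $\gamma=3$ for top norms and $\gamma=\gamma_0$ for ordered norms. Given any $F'\subseteq F$ containing $o_{h+1},\dots,o_k$, one can compute in polynomial time a plan with at most $k'+2$ open blocks, all centered in $F'$, of cost at most
$$(1+\eta)\gamma\,\mathrm{OPT}+O(\Delta/\eta^2).$$

The implied constant is absolute. We choose $h$ large enough that this bound is at most $(\gamma+11\eta)\mathrm{OPT}$.

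## 3. Removing the surplus blocks

We deduce parts (a) and (b) from Proposition 2.

A *move* either attaches an open block, or merges two open blocks into one open block at some facility. A move is *cheap* if it raises the cost by at most $\eta\,\mathrm{OPT}$.

Apply Proposition 2 with $F'=F$. While more than $k'$ blocks are open, make the least expensive move. If all these moves are cheap, the result costs at most $(\gamma+13\eta)\mathrm{OPT}$.

Otherwise, one of the at most two plans from which we moved is *stuck*: it has more than $k'$ open blocks, costs at most $11\,\mathrm{OPT}$, and has no cheap move.

**Lemma 3.** From a stuck plan one can list polynomially many subsets of $F$, such that some listed set $F'$ has both of the following properties.

1. It contains $o_{h+1},\dots,o_k$.
2. Every plan of cost at most $11\,\mathrm{OPT}$ with more than $k'$ open blocks, all centered in $F'$, has a cheap merge at a facility of $F'$.

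*Proof.* For $p\in G$, put $z_p=\pi_p$. For $p\in O_i$ with $i>h$, let $z_p$ be the price of $d(p,o_i)$ under the exact tariff of that cluster. This tariff has fee at most $\delta\,\mathrm{OPT}$. By (4), $z(P)\le3\,\mathrm{OPT}$.

Call an open block $(y,T)$ of the stuck plan *small* if $f(y,T)+z(T)\le\delta\,\mathrm{OPT}$. At most $14/\delta$ open blocks are not small.

Let $p$ be a representative of a small block $(y,T)$. If $p\in G$, then attaching the block is cheap by (1) and (2). So $p\in O_i$ for some $i>h$. Applying (3) to a constant vector gives $W(|T|)d(p,o_i)\le\delta\,\mathrm{OPT}+|T|z_p$. With (2), this shows that $o_i$ lies in
$$B(y,T):=\{x\in F:\ W(|T|)\,d(x,y)\le2\delta\,\mathrm{OPT}\}.$$
We say that the block *captures* the index $i$. Two small blocks cannot capture the same $i$, since merging them at $o_i$ would raise the cost by at most $4\delta\,\mathrm{OPT}$. Hence at most $14/\delta$ indices $i>h$ are uncaptured.

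Let $F'$ be the union of the following $k'$ *groups*: the sets $B(y,T)$ of the small blocks, and the singletons $\{o_i\}$ of the uncaptured indices. Property 1 holds. To list $F'$, enumerate the non-small blocks, the uncaptured centers, and the threshold $2\delta\,\mathrm{OPT}$. Only the position of this threshold among the numbers $W(|T|)d(x,y)$ matters.

Now consider a plan as in property 2. Two of its open blocks, $(x,S)$ and $(x',S')$, have centers in the same group. If $x=x'$, merging them is free. Otherwise $x,x'\in B(y,T)$ for some small block $(y,T)$ of the stuck plan.

Let $D$ be the distance from $y$ to the nearest point among $o_1,\dots,o_h$ and the centers of the other open blocks of the stuck plan. Since that plan has no cheap move, (1) gives $W(|T|)D>\eta\,\mathrm{OPT}$. In particular, $d(x,y)\le D/2$.

Let $\sigma$ be the assignment induced by the stuck plan. Every $p\in S\setminus T$ satisfies $d(p,x)+d(p,\sigma(p))\ge D/2$. Taking norms over $S\setminus T$ and using the cost bounds of the two plans,
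$$W(|S\setminus T|)\cdot D/2\le 22\,\mathrm{OPT}.$$
Therefore $W(|S|)\le W(|T|)+W(|S\setminus T|)\le(45/\eta)W(|T|)$. By (1), merging at $x'$ raises the cost by at most
$$W(|S|)\,d(x,x')\le(45/\eta)\cdot4\delta\,\mathrm{OPT}=\eta\,\mathrm{OPT}.\qquad∎$$

For each plan from which we moved, and each set $F'$ in its list, rerun Proposition 2 on $F'$. Then make least expensive merges at facilities of $F'$ until at most $k'$ blocks are open. Some candidate costs at most $(\gamma+13\eta)\mathrm{OPT}$. Taking $\eta\le\varepsilon/13$ proves (a) and (b), given Proposition 2.

## 4. The dual ascent

Each of the two algorithms specifies numbers $\hat d(p,x)\ge d(p,x)$ and a finite family of *admissible* tariffs. Define
$$c(x,S)=\min_{b\text{ admissible}}\Big(\operatorname{fee}(b)+\sum_{p\in S}\varphi_b(\hat d(p,x))\Big).$$
The choices will satisfy, for some $\kappa\ge1$,
$$\sum_{i>h}c(o_i,O_i)\le\kappa\sum_{i>h}f(o_i,O_i).\tag{5}$$

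For $\lambda\ge0$, consider the constraints
$$\alpha_p\le\pi_p/3\quad(p\in P),\qquad \alpha(S)\le\lambda+c(x,S)\quad(x\in F',\ S\subseteq P).$$
Start from $\alpha=0$ and raise all unfrozen variables at unit rate. When a constraint involving an unfrozen client is tight, freeze its clients. Process simultaneously tight constraints one at a time.

If the processed constraint is of the second kind, record an *event* $e$. It consists of the facility $x_e$, the set $S_e$, the time $t_e$, and a tariff $b_e$ attaining $c(x_e,S_e)$, with price function $\varphi_e$. There are at most $n$ events, and there are none if $\lambda>\pi(P)$.

Put $\Lambda=\kappa\,\mathrm{OPT}-\Phi/3$. The final $\alpha$ has three properties.

- **(D1)** $\alpha(S_e)=\lambda+c(x_e,S_e)$, and $\varphi_e(\hat d(p,x_e))\le\alpha_p\le t_e$ for all $p\in S_e$.
- **(D2)** Each client $p$ satisfies $\pi_p=3\alpha_p$ or has a *witness*: an event $e$ with $p\in S_e$ and $t_e=\alpha_p$.
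- **(D3)** $\alpha(P)\le\lambda k'+\Lambda$.

For the lower bound on $\alpha_p$ in (D1), compare the tight constraint with the constraint for $S_e\setminus\{p\}$, using the tariff $b_e$ for both. For (D3), add the first constraints over $G$ and the second constraints for $(o_i,O_i)$ with $i>h$, then use (4) and (5). The other claims hold by construction.

**Running time.** To find the next event it suffices, for each $x$ and $m\ge1$, to minimize $c(x,S)-\alpha(S\cap\text{frozen})$ over sets $S$ with exactly $m$ unfrozen clients. We explain how to do this in each case below. Each of the at most $n$ freezing steps introduces one division by an integer at most $n$, so all numbers have polynomial size.

**Bisection.** Each algorithm derives from the run at $\lambda$ a count $N(\lambda)$, which is at most the number of events. If $N(0)>k'$, bisection finds in polynomial time two values $\lambda^-<\lambda^+$ with
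$$N(\lambda^-)>k'\ge N(\lambda^+),\qquad \lambda^+-\lambda^-\le2^{-n}\Delta/n.\tag{6}$$
This does not require $N$ to be monotone.

**Lemma 4.** If $\alpha$ and $\alpha'$ are the results for $\lambda$ and $\lambda'$, then $|\alpha_p-\alpha'_p|\le2^n|\lambda-\lambda'|$ for all $p$.

*Proof.* Order the clients by nondecreasing $\min(\alpha_p,\alpha'_p)$. We show by induction that the $i$-th client $p$ has difference at most $2^{i-1}|\lambda-\lambda'|$.

By symmetry, assume $\alpha_p<\alpha'_p$. Then $p$ has a witness $e$ in the run for $\lambda$. Tightness for $\alpha$ and feasibility of $\alpha'$ give
$$\alpha'_p-\alpha_p\le|\lambda-\lambda'|+\sum_{u\in S_e:\ \alpha'_u<\alpha_u}(\alpha_u-\alpha'_u).$$
Each $u$ in the sum has $\alpha'_u<\alpha_u\le\alpha_p$, so it precedes $p$. The induction hypothesis gives the claim. ∎

## 5. Proposition 2 for top norms

The *ball of radius $\rho$* is the tariff equal to 0 on $(0,\rho]$ and to 1 afterwards. Its fee is $\ell\rho$ and its price function is $(r-\rho)^+$.

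Take $\hat d=d$. A ball is admissible if its radius is zero or a client–facility distance, and is at most $\rho^*:=\Delta/\ell$. The exact tariff of each $O_i$ with $i>h$ is admissible, so (5) holds with $\kappa=1$. The next event is found by trying every ball and sorting the clients.

### 5.1 Domination

Put $\xi=\Delta/n$. For an event $e$, let $\rho_e$ be its radius and let $\tau_e=t_e+\xi$. Its *rank* $R_e$ is 0 if $\rho_e\le\eta\tau_e$. Otherwise $R_e$ is $\rho_e$ rounded up to an integer power of $1+\eta$.

Two events are *adjacent* if their sets intersect. A family of events is *independent* if its sets are pairwise disjoint. An event $g$ *dominates* $e$ if they are adjacent and $R_g\ge R_e$. In particular, every event dominates itself.

Scanning any family greedily by nonincreasing rank produces an independent subfamily that dominates all its events. Let $N(\lambda)$ be the size of this greedy subfamily for the run at $\lambda$.

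Suppose first that $N(0)>k'$, and take the two runs from (6). Denote their events by $\mathcal E^\pm$ and their variables by $\alpha^\pm$. Put $\beta_p=\max(\alpha^-_p,\alpha^+_p)$. Lemma 4 gives $|\alpha^-_p-\alpha^+_p|\le\xi$. So by (D1), for events $e,g$ from either run, possibly equal,
$$d(p,x_g)\le\rho_g+\beta_p\le\rho_g+\tau_e\qquad(p\in S_e\cap S_g).$$
Adjacent events therefore satisfy
$$d(x_e,x_g)\le\rho_e+\rho_g+2\tau_e.\tag{7}$$
If $g$ dominates $e$, then $\rho_e\le(1+\eta)\rho_g+\eta\tau_e$, and hence
$$d(p,x_g)\le2\rho_e+\rho_g+3\tau_e\le(3+2\eta)(\rho_g+\tau_e)\qquad(p\in S_e).\tag{8}$$

Say that a facility $x$ *covers* $e$ if $d(p,x)\le40\rho^*/\eta^2+(3+2\eta)\tau_e$ for all $p\in S_e$.

### 5.2 The walk

**Lemma 5.** Let $\mathcal D,I,J\subseteq\mathcal E^-\cup\mathcal E^+$. Suppose that $I$ and $J$ are independent, each dominates all of $\mathcal D$, and $|I|\le k'\le|J|$. In polynomial time one can find an independent family $A$ with $|A|=k'$, and at most two facilities of $F'$, such that every event of $\mathcal D$ is dominated by $A$ or covered by one of these facilities.

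*Proof.* Start with $A=I$. Process the events $g\in J$ by nonincreasing rank. If $g\in A$, do nothing. Otherwise perform these steps.

1. While $A$ contains an event $v$ adjacent to $g$:
   - Remove $v$ from $A$.
   - *Repair.* While some event of $\mathcal D$ is not dominated by $A\cup\{g\}$, choose such an event $e$ of maximum rank. Evict its neighbors from $A$ and insert $e$.
2. Insert $g$.

Stop the whole procedure as soon as $|A|=k'$.

*Progress.* The family $A$ is always independent. An event $e$ inserted during a repair has strictly larger rank than the events it evicts, because they do not dominate it. So the ranks inserted during one repair are nonincreasing, and no event inserted in that repair is evicted in it. Each repair therefore has at most $|\mathcal D|$ steps.

Inductively, the previously processed events of $J$ stay in $A$. None of them can be $v$, since $J$ is independent. An inserted event $e$ is dominated by some member of $J$, and that member must come after $g$. Thus $R_e\le R_g$. It follows that $e$ is adjacent neither to $g$ nor to a previously processed event of $J$, since any of these would dominate it.

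Hence repairs create no new neighbors of $g$, and the procedure runs in polynomial time. Without the stopping rule it would end with $A\supseteq J$. Each step increases $|A|$ by at most one, so it stops with $|A|=k'$.

*Locality.* If it stops outside a repair, then $A$ dominates $\mathcal D$. Otherwise take the facilities $x_g$ and $x_v$ of the current repair. By (8), $x_g$ covers every event dominated by $g$.

Let $e\in\mathcal D$ be an event not dominated by $A\cup\{g\}$. Just before $v$ was removed, $A\cup\{g\}$ dominated $\mathcal D$. So $e$ is dominated by $v$ or by an event evicted since then. The same was true of each inserted event at the time of its insertion. Tracing back gives a sequence
$$v=u_0,\ e_1,\ u_1,\ \dots,\ e_m,\ u_m\qquad(m\ge0),$$
in which $u_{i-1}$ dominates $e_i$, the event $e_i$ evicted $u_i$, and $u_m$ dominates $e$.

We have $R_{u_{i-1}}\ge R_{e_i}>R_{u_i}$. So the $R_{e_i}$ are distinct powers of $1+\eta$, each at most $(1+\eta)\rho^*$. This gives
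$$\sum_iR_{e_i}\le(1+\eta)^2\rho^*/\eta.$$
Since $R_{e_i}>0$, we have $\rho_{e_i}\le R_{e_i}$ and $\tau_{e_i}\le R_{e_i}/\eta$. For $0<i<m$ the rank of $u_i$ is also positive, so $\rho_{u_i}\le R_{e_i}$. Applying (7) twice for each $e_i$,
$$
\begin{aligned}
d(x_v,x_{u_m})&\le\sum_{i=1}^m\big(\rho_{u_{i-1}}+\rho_{u_i}+2\rho_{e_i}+4\tau_{e_i}\big)\\
&\le2\rho^*+(4+4/\eta)\sum_iR_{e_i}\ \le\ 34\rho^*/\eta^2.
\end{aligned}
$$
Together with (8) for $u_m$ and $e$, this shows that $x_v$ covers $e$. ∎

### 5.3 The plan

Let $I^-$, $I^+$ and $I^0$ be the greedy subfamilies of $\mathcal E^-$, $\mathcal E^+$ and $\mathcal E^-\cup\mathcal E^+$. If $|I^0|\ge k'$, apply Lemma 5 to $(\mathcal D,I,J)=(\mathcal E^+,I^+,I^0)$. Otherwise apply it to $(\mathcal E^-,I^0,I^-)$. In both cases $\mathcal D$ consists of all events of one run.

Place a ball of radius $(3+2\eta)\rho_e$ at $x_e$ for each $e\in A$. Place a ball of radius $40\rho^*/\eta^2$ at each extra facility.

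For $e\in A$, assign $S_e$ to its own ball. The fee of this ball and the prices of these clients total at most
$$(3+2\eta)\,c(x_e,S_e)\le(3+2\eta)\big(\beta(S_e)-\lambda^-\big).$$

For every other client $p$, apply (D2) to the run of $\mathcal D$. Either $p$ can be attached as a singleton at cost at most $3\beta_p$, or it has a witness $e\in\mathcal D$. In the second case $e$ is dominated or covered. Some ball then offers $p$ a price of at most $(3+2\eta)\tau_e\le(3+2\eta)(\beta_p+\xi)$, and we assign $p$ to it.

The sets $S_e$ with $e\in A$ are disjoint, and $|A|=k'$. By (3), the plan costs at most
$$\Phi+(3+2\eta)\big(\beta(P)-\lambda^-k'+n\xi\big)+80\Delta/\eta^2.$$
Since $\beta(P)\le\alpha^-(P)+n\xi$, (D3) bounds this by
$$\Phi+(3+2\eta)(\Lambda+2\Delta)+80\Delta/\eta^2\le(3+2\eta)\mathrm{OPT}+O(\Delta/\eta^2).$$

If $N(0)\le k'$, the same computation applies with $\lambda^-=0$, $\beta=\alpha$, and $A$ the greedy subfamily of that run. This proves Proposition 2 for top norms.

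## 6. Proposition 2 for ordered norms

Set
$$q=\frac94,\qquad \kappa=\frac{q-1}{\ln q},\qquad K=3+\frac{1+1/q}{q-1}=\frac{187}{45}.$$
Then $\gamma_0=\frac{5+4\sqrt2}7K\kappa$.

### 6.1 Levels

Let $\hat d$ be obtained by rounding each positive client–facility distance up to a grid $\{\theta q^j:j\in\mathbb Z\}$. Zero distances stay zero.

If $\log_q\theta$ is uniform in $[0,1)$, then $\mathbb E\hat d=\kappa d$. Rounding preserves the order of distances. So for some $\theta$, the total cost of $O_{h+1},\dots,O_k$ under $\hat d$ is at most $\kappa$ times their true cost. Shrinking the grid until it contains a client–facility distance increases no value of $\hat d$. We therefore try every positive client–facility distance as $\theta$ and keep the best plan.

Let $r_1<\dots<r_L$ be consecutive grid points that include all positive values of $\hat d$, and let $r_0=0$. The number $L$ is polynomial in the input size. The pair $(p,x)$ has *level* $j$ if $\hat d(p,x)=r_j$.

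A tariff is admissible if it equals $w_1$ beyond $r_L$, and on each interval $(r_{j-1},r_j]$ it takes a constant value $s_j\in\{w_1,\dots,w_{n+1}\}$ with
$$r_j\,a(s_j)\le q\Delta.$$
If $v$ is the rounded distance vector of $O_i$ with $i>h$, its exact tariff satisfies $r_ja(s_j)\le r_jW(N_v(r_j))\le f(v)\le q\Delta$. So this tariff is admissible, and (5) holds.

Let $n_j$ be the number of clients of $S$ whose level with respect to $x$ is at least $j$. Then
$$c(x,S)=\sum_{j=1}^L(r_j-r_{j-1})\min_{s_j}\big(a(s_j)+s_jn_j\big),$$
where each minimum is over the allowed values. The next event can thus be found by dynamic programming. Scan the clients by decreasing level, and record how many have been chosen and how many of those are unfrozen.

### 6.2 Splicing

A *station* is a facility together with a tariff. A *layout* is a list of stations, together with a choice for each client $p$: either $p$ pays $\pi_p$, or it is assigned to a station and pays the price of its true distance.

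The *value* of a layout is the sum of all fees and payments. By (3), a layout of value $V$ gives a plan of cost at most $\Phi+V$, with one open block for each station that has clients.

**Lemma 6.** From the run at $\lambda$ one can compute a layout of value $V$ with $N$ stations, each having at least one client, such that
$$V+K\lambda N\le K\alpha(P).$$
Moreover, $N$ is at most the number of events, and every station's tariff satisfies $r\,a(b(r))\le Kq\Delta$ for all $r$.

*Proof.* Let $\operatorname{lev}_e(p)$ be the level of $(p,x_e)$, and let $\operatorname{hi}(e)=\max_{p\in S_e}\operatorname{lev}_e(p)$. By (D1),
$$\varphi_e(r_{\operatorname{hi}(e)})\le t_e.\tag{9}$$

**Pruning.** Scan the events by nonincreasing $\operatorname{hi}(e)$, breaking ties by nondecreasing $t_e$. Each accepted event $g$ has a number $\operatorname{lo}(g)$, initially 0, and *owns* the clients
$$Q_g=\{p\in S_g:\operatorname{lev}_g(p)\ge\operatorname{lo}(g)\}.$$
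When $e$ is scanned, put $j=\operatorname{hi}(e)$ and apply the following rule.

- Suppose there are an accepted $g$ and a client $p\in S_e\cap Q_g$ such that $\varphi_g(r_i)\le t_e$, where $i=\max\{j,\operatorname{lev}_g(p)\}$. Then *reject* $e$ and give it the *anchor* $(g,i)$.
- Otherwise, *cut* every accepted $g$ with $S_e\cap Q_g\ne\emptyset$: set $\operatorname{lo}(g)=j+1$ and make $e$ the *parent* of $g$. Then accept $e$ and give it the anchor $(e,j)$.

Suppose $e$ cuts $g$, and let $p\in S_e\cap Q_g$ just before the cut. By (D1), $\varphi_g(r_{\operatorname{lev}_g(p)})\le\alpha_p\le t_e$. Since $e$ was not rejected, $\operatorname{lev}_g(p)<j$. Using (9) and again that $e$ was not rejected, we get
$$\varphi_e(r_j)\le t_e<\varphi_g(r_j),\qquad d(x_g,x_e)\le r_{j-1}+r_j.\tag{10}$$
There are three consequences.

- The cut removes all of $S_e$ from $Q_g$. So the owned sets remain pairwise disjoint.
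- The event $g$ had not been cut before, since an earlier cut would have made $\operatorname{lo}(g)>j$.
- We have $\operatorname{hi}(g)>j$. Otherwise (9) and the scan order would give $\varphi_g(r_j)\le t_g\le t_e$.

The accepted events thus form a forest whose roots are the uncut events. From now on, $\operatorname{lo}(g)$ and $Q_g$ denote their final values. Call $(g,i)$ a *node* if $g$ is accepted and $\operatorname{lo}(g)\le i\le\operatorname{hi}(g)$.

**Every anchor is a node.** For accepted events this follows from the third consequence. Let a rejected event $e$ have anchor $(g,i)$. When $e$ was scanned, we had $\operatorname{lo}(g)\le i\le\operatorname{hi}(g)$. A later event $e'$ could raise $\operatorname{lo}(g)$ above $i$ only if $\operatorname{hi}(e')=\operatorname{hi}(e)=i$. But then $t_{e'}\ge t_e\ge\varphi_g(r_i)$, which contradicts (10).

**Stations.** Open one station at the facility of each root. Its tariff on $(Kr_{i-1},Kr_i]$ is the minimum of $b_g(r_i)$ over the nodes $(g,i)$ with $g$ in that root's tree. It is $w_1$ if there is no such node, and also beyond $Kr_L$. Admissibility gives $r\,a(b(r))\le Kq\Delta$.

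Put $\operatorname{fee}_g(i)=(r_i-r_{i-1})\,a(b_g(r_i))$ for $i\ge1$, and $\operatorname{fee}_g(0)=0$. The total fee of the stations is at most
$$K\sum_{\text{nodes }(g,i)}\operatorname{fee}_g(i).\tag{11}$$

Let $(g,i)$ be a node. Let $x$ and $\psi$ be the facility and price function of the station of its tree. We claim that
$$d(x_g,x)\le(K-3)r_i,\qquad \psi(Kr_i)\le K\varphi_g(r_i).\tag{12}$$

The proper ancestors of $g$ have distinct values of $\operatorname{hi}$, all in $\{1,\dots,i-1\}$. So (10) gives
$$d(x_g,x)\le\sum_{j=1}^{i-1}(r_{j-1}+r_j)\le\frac{1+1/q}{q-1}\,r_i,$$
which is the first inequality.

We prove the second by induction on $i$. The case $i=0$ is trivial. For $i\ge1$, the construction gives
$$\psi(Kr_i)-\psi(Kr_{i-1})\le K\big(\varphi_g(r_i)-\varphi_g(r_{i-1})\big).$$
If $i>\operatorname{lo}(g)$, apply the induction hypothesis to $(g,i-1)$. If $i=\operatorname{lo}(g)$, the parent $e$ of $g$ has $\operatorname{hi}(e)=i-1$. Apply the hypothesis to the node $(e,i-1)$, and use $\varphi_e(r_{i-1})\le\varphi_g(r_{i-1})$ from (10). This proves (12).

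By (12), every client within distance $3r_i$ of $x_g$ can use this station at price at most $K\varphi_g(r_i)$.

**Owned clients.** Assign each $p\in Q_g$ to the station of $g$'s tree. Using the node $(g,\operatorname{lev}_g(p))$, it pays at most $K\varphi_g(\hat d(p,x_g))$. Define
$$C_g=\sum_{i=\operatorname{lo}(g)}^{\operatorname{hi}(g)}\operatorname{fee}_g(i)+\sum_{p\in Q_g}\varphi_g(\hat d(p,x_g)).$$
If $g$ is a root, then $Q_g=S_g\neq\emptyset$, and (D1) gives $C_g+\lambda\le\alpha(Q_g)$.

If $g$ was cut, consider the tariff that equals $b_g$ up to $r_{\operatorname{lo}(g)-1}$ and equals $w_1$ afterwards. It is admissible, and it shows that $c(x_g,S_g\setminus Q_g)\le c(x_g,S_g)-C_g$. Hence
$$\alpha(Q_g)=\alpha(S_g)-\alpha(S_g\setminus Q_g)\ge c(x_g,S_g)-c(x_g,S_g\setminus Q_g)\ge C_g.$$
By (11), the station fees, the payments of owned clients, and $K\lambda N$ together total at most $K\sum_g\alpha(Q_g)$.

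**Other clients.** If $\pi_p=3\alpha_p$, let $p$ pay $\pi_p\le K\alpha_p$. Otherwise let $e$ be its witness and $(g,i)$ the anchor of $e$. Then $d(p,x_g)\le3r_i$, by going through $x_e$ and a client common to $S_e$ and $S_g$ that defines the anchor, or directly if $g=e$. Also $\varphi_g(r_i)\le t_e=\alpha_p$. So $p$ can be assigned at price at most $K\alpha_p$.

The owned sets are disjoint, so summing proves the lemma. ∎

### 6.3 Combining two layouts

The next lemma lets us buy only part of a tariff.

**Lemma 7.** Suppose $r\,a(b(r))\le\Delta'$ for all $r$, and all entries of a vector $v$ lie in $[s,t]$. Then
$$f(v)\le(1+\eta)\sum_i\varphi_b(v_i)+\int_s^ta(b(r))\,dr+(1+1/\eta)\Delta'.$$

*Proof.* Replace $b$ by $w_1$ beyond $t$. If $s=0$, apply (3).

Otherwise put $s_0=\eta s/(1+\eta)$, and let $b^*$ be the minimum of $b$ on $(s_0,s]$. Replace $b$ by $b^*$ on $(0,s_0]$. Each price rises by at most $s_0b^*=\eta(s-s_0)b^*\le\eta\varphi_b(s)$. The fee on $(0,s_0]$ is $s_0a(b^*)\le\Delta'$. The fee on $(s_0,s]$ is at most $(s-s_0)\Delta'/s_0=\Delta'/\eta$. Now apply (3). ∎

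Let $N(\lambda)$ be the number of stations in Lemma 6. If $N(0)\le k'$, then (D3) gives a plan of cost at most $\Phi+K\Lambda\le K\kappa\,\mathrm{OPT}$, and we are done.

Otherwise use (6). Let layout 1 come from $\lambda^+$ and layout 2 from $\lambda^-$. They have $k_1\le k'<k_2$ stations and values $V_1$ and $V_2$. Put $\mu=(k_2-k')/(k_2-k_1)$. Lemma 6 and (D3) give
$$V_1\le K\Lambda+K\lambda^+(k'-k_1),\qquad V_2\le K\Lambda-K\lambda^-(k_2-k').$$
Since $\mu(k'-k_1)=(1-\mu)(k_2-k')\le n$, it follows that
$$\mu V_1+(1-\mu)V_2\le K(\Lambda+\Delta).\tag{13}$$

**Items.** Start from the plan of layout 2. Let $z_p$ be the payment of $p$ in layout 1. For each open block $B=(y,S)$, choose a representative $p_B$ by (2), and put
$$E_B=|S|z_{p_B}+W(|S|)\,d(p_B,y)\le z(S)+f(y,S).$$
We define two kinds of *items*. Each item saves some number of open blocks at some cost.

- If $p_B$ pays $\pi_{p_B}$ in layout 1, then $B$ is an item with saving 1 and cost $E_B$. By (1), attaching $B$ raises the plan's cost by at most $E_B$.
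- If a station $(x,b)$ of layout 1 serves $g\ge2$ representatives, their blocks form an item with saving $g-1$ and cost $\operatorname{fee}(b)+\sum_BE_B$.

For an item of the second kind, consider merging any subfamily of its blocks at $x$. By the triangle inequality and (1), the plan's cost rises by at most
$$f(u)+\sum_{B=(y,S)\text{ merged}}W(|S|)\,d(p_B,y),\tag{14}$$
where $u$ has $|S|$ entries equal to $d(p_B,x)$ for each merged block. By (3), merging the whole family costs at most the item's cost.

Different items involve different blocks. Their total saving is at least $k_2-k_1$, and their total cost is at most $V_1+V_2$.

Take items in nondecreasing order of cost per unit of saving, until the saving is exactly $k_2-k'$. The last item may be taken fractionally. The cost of this fractional selection is at most $\mu(V_1+V_2)$. Carry out all items that are taken whole.

**The fractional item.** If there is one, it belongs to a station $(x,b)$ with $g$ blocks. Its fraction is $m/(g-1)$ for an integer $m\ge1$.

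Sort these blocks by $d(p_B,x)$, and merge a uniformly random cyclic interval of $m$ blocks at $x$. This interval consists of at most two ordinary intervals. Split the vector $u$ in (14) accordingly, and apply Lemma 7 to each part with $\Delta'=Kq\Delta$.

Each block is chosen with probability $m/g$. Each gap between consecutive distances lies within a chosen interval with probability at most $m/g$. So the expected increase is at most $(1+\eta)m/g$ times the item's cost, plus $O(\Delta/\eta)$. We try all $g$ intervals and keep the best. This merge saves $m-1$ blocks rather than $m$.

**The ratio.** We now have a plan with at most $k'+1$ open blocks and cost at most
$$\Phi+(1+\eta)\big(\mu V_1+(1+\mu)V_2\big)+O(\Delta/\eta).$$
Layout 1 gives another plan, with at most $k'$ open blocks and cost at most $\Phi+V_1$. We output the cheaper of the two.

Average the two quantities below, giving weight $(1-\mu)/(1-\mu+2\mu^2)\in[0,1]$ to the second. This yields
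$$\min\{V_1,\ \mu V_1+(1+\mu)V_2\}\le\frac{1+\mu}{1-\mu+2\mu^2}\big(\mu V_1+(1-\mu)V_2\big).$$
On $[0,1]$, the coefficient is largest at $\mu=\sqrt2-1$, where it equals $(5+4\sqrt2)/7$. By (13) and $\Lambda=\kappa\,\mathrm{OPT}-\Phi/3$, the output costs at most
$$\Phi+(1+\eta)\frac{5+4\sqrt2}7K\Lambda+O(\Delta/\eta)\le(1+\eta)\gamma_0\,\mathrm{OPT}+O(\Delta/\eta).$$
This completes the proof of Proposition 2, and hence of parts (a) and (b).

## 7. Arbitrary monotone symmetric norms

As in [1, 2], we approximate $f$ by an ordered norm within a logarithmic factor. We include a proof that uses only a value oracle.

Let $\omega(m)$ be the norm of a vector of $m$ ones. Put $W(0)=0$ and
$$W(m)=\min_{1\le j\le n}(1+m/j)\,\omega(j)\qquad(1\le m\le n).$$
The function $W$ is nondecreasing and concave, so its increments define an ordered norm $f'$. Since $\omega$ is monotone and subadditive, $\omega\le W\le2\omega$.

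Let $v\ge0$ have largest entry $v_1>0$. Decomposing $v$ into level sets gives
$$f(v)\le\int_0^{v_1}\omega(N_v(r))\,dr\le f'(v).$$
Conversely, $r\,\omega(N_v(r))\le f(v)$ for all $r$, and $\omega(n)v_1/n\le\omega(1)v_1\le f(v)$. Splitting the integral at $v_1/n$ gives
$$f'(v)\le2\int_0^{v_1}\omega(N_v(r))\,dr\le2(1+\ln n)f(v).$$
Applying part (b) to $f'$ with ratio at most 10 proves part (c). ∎
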